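# A truthful approximation scheme for the multiple knapsack problem

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a deterministic truthful $(1+\varepsilon)$-approximation mechanism for the multiple knapsack problem. The number of knapsacks is part of the input, their capacities are arbitrary, and both the size and the value of each item are private. The best ratio previously known for this setting was $2+\varepsilon$, due to Chekuri and Gamzu (2009). The allocation and the payments are computed in time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}$ times a fixed polynomial in the input length. Under the Exponential Time Hypothesis this exponent is optimal up to the logarithmic factors, even without truthfulness.

We build on the method of Epstein, Levin, and van Stee for selfish related machines, which optimizes *exactly* over a structured collection of solutions that does not depend on the bids. Since sizes are private here, we define the structure through the ranks of items and knapsacks. A dynamic program finds the best structured solution, and the winners are a minimal set of agents whose bids support it. The same structure gives a deterministic truthful quasi-polynomial time approximation scheme for multi-minded agents.

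## 1 Introduction

Algorithmic mechanism design asks whether a problem that can be approximated well remains so when its input is held by selfish agents. If the goal is social welfare and time is unlimited, the VCG mechanism finds an optimal solution truthfully. Its payments generally fail when the optimal solution is replaced by an approximate one [19, 21]. We study this question for the multiple knapsack problem, where a constant gap has separated truthful mechanisms from classical algorithms, and we close the gap.

An instance consists of $m$ knapsacks with capacities $C_1\ge C_2\ge\cdots\ge C_m>0$ and a set $N=\{1,\ldots,n\}$ of items. Item $i$ has a size $s_i>0$ and a value $v_i\ge 0$. All these numbers are rational, and $|I|$ denotes the length of their encoding. A set of items is *feasible* if it can be distributed among the knapsacks without exceeding any capacity. The goal is a feasible set $S$ maximizing $v(S)=\sum_{i\in S}v_i$. For $U\subseteq N$, we write $\mathrm{OPT}(U)$ for the largest value of a feasible subset of $U$. The problem models the sale of a resource which comes in separate pieces, such as commercial breaks or the memories of several servers.

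In the strategic version the capacities are public, and item $i$ belongs to a *single-minded* agent, who alone knows the pair $(s_i,v_i)$. Every agent reports a pair. The mechanism selects winners, gives each winner the space it requested inside one knapsack, and charges payments. An agent gains its true value if it receives at least its true size, and gains nothing otherwise. Its utility is this gain minus its payment. The mechanism is *truthful* if reporting the true pair maximizes the utility, whatever the others report. An agent *improves* its bid if its size does not increase and its value does not decrease, and an algorithm is *monotone* if a winner who improves its bid remains a winner. A monotone algorithm becomes truthful when every winner pays its critical value [19, 3].

An algorithm is an $\mathcal R$-approximation if its output always has value at least $\mathrm{OPT}(N)/\mathcal R$. A polynomial time approximation scheme (PTAS) provides a polynomial time $(1+\varepsilon)$-approximation for each fixed $\varepsilon>0$. The scheme is efficient (an EPTAS) if its running time is $f(1/\varepsilon)\cdot|I|^{O(1)}$, and it is an FPTAS if $f$ is a polynomial. A QPTAS is allowed quasi-polynomial time. The multiple knapsack problem has no FPTAS unless P=NP, even for two knapsacks [4, 6]. Under the Exponential Time Hypothesis, it has no scheme running in time $2^{o(1/\varepsilon)}\cdot|I|^{O(1)}$ [16].

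The classical schemes [6, 14, 15] round the items according to an estimate of the optimum, compute a packing which is slightly infeasible, and discard a few items or knapsacks of small value. Each of these steps is an obstacle to monotonicity. A better bid can change the estimate, move an item to another class, or place it in a knapsack which is later discarded. The effect on the total value is negligible, but the owner of the item has been turned into a loser.

Briest, Krysta, and Vöcking [3] designed a monotone FPTAS for one knapsack. They also gave a monotone PTAS for the generalized assignment problem with private values and a constant number of knapsacks. For an unbounded number of knapsacks, Azar and Gamzu [2] obtained a ratio of 6 in a special case. Chekuri and Gamzu [5] then showed that the knapsacks can be filled one after the other with the FPTAS of [3] without losing monotonicity. This gives a ratio of $2+\varepsilon$ for single-minded agents, and $\frac{e}{e-1}+\varepsilon$ if the capacities are equal. To the best of our knowledge these bounds have not been improved, and no monotone PTAS was known even for equal capacities and public sizes.

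We present a monotone EPTAS for arbitrary capacities and private sizes, with running time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\cdot|I|^{O(1)}$ (Theorems 17 and 19). Our starting point is the work of Epstein, Levin, and van Stee [10] on scheduling selfish related machines. They fix a collection of schedules, independent of the bids, in which only a few consecutive magnitudes interact. They prove by exchange arguments that it contains a nearly optimal schedule, and find its best member as a path in a layered graph. Monotonicity comes from exact optimization with fixed tie breaking. Their collection is built from the job sizes, which are public. In our problem all information about the items is private, so we use the magnitude of the *rank* of an item in the solution, in place of the magnitude of its size. We also need a new way to choose the winners, since a member of our collection prescribes only numbers of agents and not their identities. As a further application, we obtain a deterministic truthful QPTAS for agents who bid on several alternative sizes (Theorem 20).

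**Other related work.** Without incentives, Kellerer [17] gave a PTAS for equal capacities, and Chekuri and Khanna [6] gave one for arbitrary capacities. Jansen [14] designed an EPTAS, and later reduced its running time to $2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}+|I|^{O(1)}$ [15]. Fairstein, Kulik, and Shachnai [12] gave a randomized PTAS for the multiple-choice version, which is the optimization problem underlying multi-minded bids.

Truthful mechanisms for one knapsack were studied in [20, 1]. Dobzinski and Nisan [7] gave a deterministic truthful PTAS for multi-minded agents and one knapsack. Dughmi and Roughgarden [9] turn an FPTAS for a packing problem into a mechanism which is truthful in expectation, but no FPTAS is available here. Dughmi and Ghosh [8] consider multiple knapsacks in a model without payments.

**Proof overview.** We first describe a solution by slots, into which items are placed. The slots form $O(\varepsilon^{-1}\log n)$ groups of geometrically growing cardinalities, and slots of one group have equal sizes. This is a variant of linear grouping [13]. The knapsacks are divided into blocks of geometrically growing cardinalities, a device also used in [11]. An exchange argument shows that the $k$-th largest item can be kept in one of the $O(k/\varepsilon)$ largest knapsacks. Knapsacks whose index is far below $k$ are so few that for this item only their total free space matters. Thus every group interacts with two blocks and with one pool of free space.

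Next we add nominal values, and call the result a plan. A set of agents supports a plan if it satisfies a list of counting conditions, each requiring enough agents of small size and high value. We impose these conditions only for nearby groups. The central observation is that every *minimal* supporting set nevertheless fits into the slots, so no winner has to be discarded afterwards.

Since all conditions except the one on the pool are local, the best plan supported by a given set can be computed exactly in a layered graph. The algorithm deletes agents in a fixed order as long as this optimum is unchanged, and the remaining agents win.

## 2 Preliminaries

Let $K=2^r$ be the smallest power of two which is at least $\max\{32,15/\varepsilon\}$, and let $\delta=1/K$. Then $1/(1-10\delta)\le 1+15\delta\le1+\varepsilon$. We assume $n\ge2$. Inequalities between vectors are componentwise.

For a power of two $\beta$, let $F_\beta$ be the set of numbers $c\cdot2^e$ with integers $0\le c<2\beta$ and $e\ge0$. For $y\ge0$, let $\lfloor y\rfloor_\beta$ be the largest element of $F_\beta$ not exceeding $y$. The set $F_\beta$ contains all integers from $0$ to $2\beta$, and all multiples of $2^e$ between $\beta2^e$ and $\beta2^{e+1}$. Hence

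$$\lfloor y\rfloor_\beta\ge(1-1/\beta)\,y\ \text{ for integer } y,\qquad \lfloor y\rfloor_\beta\ge(1-1/\beta)\,y-1\ \text{ for real } y. \tag{1}$$

Let $0=a_0<a_1<\cdots$ be the elements of $F_K$, and let $H$ be the smallest index with $a_H\ge n$. For $h=1,\ldots,H$, *group* $h$ consists of the ranks $a_{h-1}+1,\ldots,a_h$, and its cardinality is $n_h=a_h-a_{h-1}$. The first $2K$ groups have cardinality 1, the next $K$ have cardinality 2, the next $K$ have cardinality 4, and so on. Therefore $H=O(K\log n)$, $a_H\le2n$, and

$$n_h\le\max\{1,\delta a_{h-1}\}\le n,\qquad a_h\le2Kn_h. \tag{2}$$

Let $m_0=0$ and $m_t=K^{4t}$ for $t\ge1$. *Block* $t$ consists of the knapsacks $m_{t-1}+1,\ldots,m_t$, where $C_j=0$ for $j>m$. The *level* of group $h$ is the largest $t\ge1$ with $m_{t-1}\le\delta n_h$. Let $L_t$ be the set of groups of level $t$, let $T$ be the level of group $H$, and put $L_0=L_{T+1}=\emptyset$.

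The sets $L_1,\ldots,L_T$ are consecutive nonempty intervals of groups. At most $5r$ different cardinalities occur in one level, so $|L_t|\le d$, where $d=(5r+1)K$. The algorithm uses only the blocks $1,\ldots,T+1$, and $m_{T+1}\le K^8n$. All these parameters depend only on $n$ and $K$. They stay fixed when we consider subsets of $N$.

The next two claims are proved in Appendix A. The second is the usual rounding of a fractional Next-Fit packing.

**Claim 1** *Let $h\in L_t$. Then $4Ka_h\le m_{t+1}$, and every group $g$ of level at most $t-2$ satisfies $a_g\le\delta a_h$.*

**Claim 2** *Consider $k\ge1$ containers, and items of positive sizes whose total size is at most the total capacity of the containers. All but at most $k-1$ of the items can be packed into the containers, in polynomial time.*

## 3 The existence of near-optimal structured plans

A *size vector* is a real vector $\theta$ with $\theta_1\ge\cdots\ge\theta_H\ge0$. It defines $n_h$ *slots* of size $\theta_h$ for every group $h$. A set of items *fits* $\theta$ if its items can be assigned to distinct slots, each at least as large as its item.

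We need a condition which guarantees that the slots can be packed, survives a decrease of sizes, and can be tested exactly. We begin with a single block. Rounded counts are added along a tree, as in the approximate addition trees of Lampis [18].

Let $\ell=\log_2m_{T+1}$, let $\beta$ be the smallest power of two which is at least $2K(\ell+1)$, and let $Z=F_\beta\cap[0,2n]$. For each block $t\le T+1$, fix a binary tree of height at most $\ell$ whose leaves are the knapsacks of the block, and whose inner nodes have two children.

**Definition 3** *Fix a size vector $\theta$ and a block $t$, and consider vectors $z$ with components in $Z$, indexed by $L_{t-1}\cup L_t$. Such a vector is* certified *at a leaf $j$ if $\sum_hz_h\theta_h\le C_j$. It is certified at an inner node if it is at most the sum of a vector certified at the left child and a vector certified at the right child. It is certified for block $t$ if it is certified at the root.*

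We say that a nonnegative integer vector $c$ indexed by $L_{t-1}\cup L_t$ *can be packed* into block $t$ if the block can hold $c_h$ slots of size $\theta_h$ for all these $h$ simultaneously.

**Lemma 4** *Every vector certified for block $t$ can be packed into block $t$. Conversely, if $c$ can be packed into block $t$ and its components are at most $2n$, then some vector $z$ certified for block $t$ satisfies $(1-\delta/2)c\le z\le c$. All certified vectors, and packings for them, can be computed in time $|Z|^{O(d)}\cdot(K|I|)^{O(1)}$ when the components of $\theta$ are input sizes or zeros.*

**Proof.** The first statement follows by induction on the tree.

For the second, fix a packing of $c$, and let $c^w$ count the slots in the knapsacks below a node $w$. At a leaf let $z^w=\lfloor c^w\rfloor_\beta$. At a node with children $w',w''$ let $z^w=\lfloor z^{w'}+z^{w''}\rfloor_\beta$. By (1) and induction, if $w$ has height $k$, then $z^w$ is certified at $w$ and $(1-1/\beta)^{k+1}c^w\le z^w\le c^w$. At the root the factor is at least $1-(\ell+1)/\beta\ge1-\delta/2$.

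Finally, the tree has at most $2K^8n$ nodes, and there are at most $|Z|^{2d}$ vectors. We process the nodes bottom up and try all triples of vectors at each inner node. ∎

A group $h$ of level $t$ will have $z_h$ slots in block $t$ and $z'_h$ slots in block $t+1$. Its remaining slots, including $m_{t-1}$ spare ones, go into the space left in the earlier blocks. Given $\theta$ and numbers $z_h,z'_h\in Z$ for all groups, define $u_h=\max\{0,\ n_h+m_{t-1}-z_h-z'_h\}$ for $h\in L_t$, and

$$E_t=\sum_{h\in L_{t-1}}z'_h\theta_h+\sum_{h\in L_t}z_h\theta_h,\qquad P_t=\sum_{h\in L_t}u_h\theta_h,\qquad R_t=\sum_{j=1}^{m_t}C_j-\sum_{\tau=1}^t(E_\tau+P_\tau).$$

In particular $R_0=0$. We view $R_t$ as the pool of free space after $t$ levels.

**Definition 5** *A size vector $\theta$ is* structured *if there are numbers $z_h,z'_h\in Z$ with the following properties.*

**(S1)** *For $t=1,\ldots,T+1$, the vector $\big((z'_h)_{h\in L_{t-1}},(z_h)_{h\in L_t}\big)$ is certified for block $t$.*

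**(S2)** *For $t=1,\ldots,T$, we have $P_t\le R_{t-1}$.*

**Observation 6** *If $\theta$ is structured and $\theta'\le\theta$ is a size vector, then $\theta'$ is structured.*

**Proof.** Keep the same numbers $z_h,z'_h$. Certified vectors remain certified, $P_t$ does not increase, and $R_t$ does not decrease. ∎

**Lemma 7** *The slots of a structured size vector can be packed into the knapsacks.*

**Proof.** We ignore slots of size zero. First pack the vectors of (S1) into their blocks, using Lemma 4. Then, for $t=1,\ldots,T$, consider $u_h$ further slots of every group $h\in L_t$. Their total size is $P_t$. By (S2) we have $P_1=0$, so there is nothing to do for $t=1$.

For $t\ge2$, the first $m_{t-1}$ knapsacks have total free space at least $R_{t-1}\ge P_t$ at this point. By Claim 2, all but at most $m_{t-1}$ of the new slots can be packed there. So at least $z_h+z'_h+u_h-m_{t-1}\ge n_h$ slots of each group $h\in L_t$ are packed. ∎

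We now show that little is lost by using structured vectors. The first step moves every item to a knapsack whose index is not much larger than the rank of the item. It is used only in the analysis.

**Lemma 8** *Number the items of a feasible set so that their sizes are $y_1\ge y_2\ge\cdots$. One can discard some items and pack the others so that the following hold.*

1. *If item $k$ is not discarded, it lies in a knapsack of index at most $2Kk$.*
2. *For every $\rho\ge1$, at most $\lfloor(\rho-1)/(2K)\rfloor$ of the first $\rho$ items are discarded.*

**Proof.** Start from any packing and perform steps $k=1,2,\ldots$. If item $k$ has been discarded, or lies in one of the first $2Kk$ knapsacks, step $k$ does nothing.

Otherwise item $k$ lies in a knapsack $j>2Kk$. There are at most $2Kk-1$ other items of index at most $2Kk$, so some knapsack $j'\le2Kk$ contains no item of index at most $2Kk$. Empty $j'$ and move item $k$ into it, which is possible since $C_{j'}\ge C_j\ge y_k$. The removed items have total size at most $C_{j'}$. Apply Claim 2 to them with two containers: the space $C_{j'}-y_k$ left in $j'$, and the space $y_k$ vacated in $j$. At most one item is discarded.

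Apart from item $k$, step $k$ touches only items of index greater than $2Kk$. Hence item $k$ is never touched again, which gives the first property. An item discarded in step $k$ can be among the first $\rho$ only if $2Kk\le\rho-1$, which gives the second. ∎

For a set $X$ of items with sizes $x_1\ge\cdots\ge x_{|X|}$, put $x_k=0$ for $k>|X|$, and define the size vector $\theta^X$ by $\theta^X_h=x_{a_{h-1}+1}$. The set $X$ fits $\theta^X$, and at most $a_{h-1}$ of its items are larger than $\theta^X_h$.

**Theorem 9** *Every feasible set $Y$ has a subset $X$ such that $v(X)\ge(1-6\delta)v(Y)$ and $\theta^X$ is structured.*

**Proof.** Sort $Y$ so that its sizes are $y_1\ge y_2\ge\cdots$, and cut the list into runs of $K+6$ consecutive items, where the last run may be shorter. Let $X$ contain the $K$ most valuable items of each run, or the whole run if it has fewer than $K$ items. Then $v(X)\ge\frac K{K+6}v(Y)\ge(1-6\delta)v(Y)$. In the order inherited from $Y$, the $(a+1)$-st item of $X$ comes after $\lfloor\delta a\rfloor$ complete runs. Hence for $0\le a<|X|$,

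$$a+1+6\lfloor\delta a\rfloor\le|Y|\qquad\text{and}\qquad x_{a+1}\le y_{a+1+6\lfloor\delta a\rfloor}. \tag{3}$$

Write $\theta=\theta^X$. Apply Lemma 8 to $Y$, and call the items which are not discarded *survivors*. Let $n_h^+=n_h+2\lfloor\delta n_h\rfloor$, so $n_h^+\le2n_h\le2n$. We go through the groups with $\theta_h>0$ in increasing order, and give group $h$ the next $n_h^+$ survivors.

To see that this is possible, fix such a group $h\in L_t$. Let $a=a_{h-1}$, $\lambda=\lfloor\delta a\rfloor$ and $\rho=a+1+6\lambda$. Since $\theta_h>0$, we have $a<|X|$, and so $\rho\le|Y|$ by (3). By (2), $n_h\le1+\lambda$ and $\lfloor\delta n_h\rfloor\le\lambda$. Therefore

$$\sum_{g\le h}n_g^+\le(a+2\lambda)+(1+\lambda)+2\lambda=\rho-\lambda .$$

Since $\rho-1\le2a$, at most $\lambda$ of the first $\rho$ items of $Y$ were discarded. So group $h$ receives all its survivors, and they are among the first $\rho$ items. By (3), each of them has size at least $y_\rho\ge\theta_h$. By Lemma 8 and Claim 1, each of them lies in a knapsack of index at most $2K\rho\le4Ka_h\le m_{t+1}$.

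Replace every survivor given to a group $h$ by a slot of size $\theta_h$, and remove all other items. The result is a valid packing. For $h\in L_t$, let $c_h$, $c'_h$ and $c''_h$ be the numbers of slots of group $h$ in block $t$, in block $t+1$, and in the first $m_{t-1}$ knapsacks, respectively. Their sum is $n_h^+$ if $\theta_h>0$, and it is zero otherwise.

Applying Lemma 4 to each block, we obtain numbers $z_h\le c_h$ and $z'_h\le c'_h$ which satisfy (S1), and for which

$$(c_h-z_h)+(c'_h-z'_h)\le\tfrac\delta2\,n_h^+\le\delta n_h .$$

The left side is an integer, so it is at most $\lfloor\delta n_h\rfloor$. By the definition of levels, also $m_{t-1}\le\lfloor\delta n_h\rfloor$. Hence if $\theta_h>0$, then

$$n_h+m_{t-1}-z_h-z'_h\le n_h^+-c_h-c'_h=c''_h .$$

Thus $u_h\theta_h\le c''_h\theta_h$ for every group. It follows that $\sum_{\tau\le t-1}E_\tau+\sum_{\tau\le t}P_\tau$ is at most the total size of the slots lying in the first $m_{t-1}$ knapsacks. This is at most the total capacity of these knapsacks, which proves (S2). ∎

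We next add values to the structure. Let $Q=F_K\cap[0,2Kn]$. As in [3], we allow every scale of values, so that the rounding does not depend on the bids.

**Definition 10** *A* plan *is a pair $(\theta,\pi)$, where $\theta$ is a structured size vector, $\pi_1\ge\cdots\ge\pi_H\ge0$, and for some integer $b$ all $\pi_h$ belong to $2^bQ$. Such a $b$ is a* scale *of the plan. The* score *of the plan is $\sum_hn_h\pi_h$.*

*A pair of groups $(g,h)$ is* active *if $g\le h$, $\pi_h>0$, and the levels of $g$ and $h$ differ by at most one. For $U\subseteq N$ and any groups $g,h$, let*

$$\nu_U(g,h)=|\{i\in U:\ s_i\le\theta_g,\ v_i\ge\pi_h\}| .$$

*The set $U$* supports *the plan if*

$$\nu_U(g,h)\ge a_h-a_{g-1}\qquad\text{for every active pair }(g,h). \tag{4}$$

*We denote by $\Phi(U)$ the supremum of the scores of the plans supported by $U$.*

The reason for (4) is that a solution described by the plan should have $a_h$ items of value at least $\pi_h$, of which at most $a_{g-1}$ are larger than $\theta_g$. The collection of plans and their scores are independent of the bids. The bids determine only which plans are supported. Every set supports the plan $\theta=\pi=0$, and $\Phi$ is non-decreasing under inclusion.

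**Lemma 11** *Let $S$ be an inclusion-minimal set supporting a plan $(\theta,\pi)$. Then $S$ fits $\theta$, and hence $S$ is feasible. Moreover, $v(S)\ge(1-\delta)\sum_hn_h\pi_h$.*

**Proof.** For a group $f$, let $D_f=\{i\in S:s_i>\theta_f\}$. We show by induction on $f$ that $|D_f|\le a_{f-1}$. This is clear if $D_f$ is empty. Otherwise let $i$ be an agent of least value in $D_f$. Since $S\setminus\{i\}$ does not support the plan, there is an active pair $(g,h)$ with

$$s_i\le\theta_g,\qquad v_i\ge\pi_h,\qquad \nu_S(g,h)=a_h-a_{g-1}.$$

From $\theta_g\ge s_i>\theta_f$ we get $g<f$. In particular, this case cannot occur for $f=1$.

We have $\nu_S(f,h)\ge a_h-a_{f-1}$. Indeed, if $f\le h$ then $(f,h)$ is active, because $f$ lies between $g$ and $h$. If $f>h$ then the right side is not positive.

By the choice of $i$, all agents in $D_f$ have value at least $\pi_h$. So every agent of $D_f\setminus D_g$ is counted in $\nu_S(g,h)$ and not in $\nu_S(f,h)$. Also, every agent counted in $\nu_S(f,h)$ is counted in $\nu_S(g,h)$. Using the induction hypothesis for $g$, we obtain

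$$|D_f|\le|D_g|+\nu_S(g,h)-\nu_S(f,h)\le a_{g-1}+(a_h-a_{g-1})-(a_h-a_{f-1})=a_{f-1}.$$

Consequently, if rank $k$ belongs to group $f$, then the $k$-th largest item of $S$ has size at most $\theta_f$. Since $|S|\le n\le a_H$, the set $S$ fits $\theta$. It is feasible by Lemma 7.

For the value, fix $h$ with $\pi_h>0$, and let $g$ be the smallest group for which $(g,h)$ is active. Either $g=1$, or the level of $g-1$ is at least two below that of $h$. In both cases $a_{g-1}\le\delta a_h$, by Claim 1. So at least $(1-\delta)a_h$ agents of $S$ have value at least $\pi_h$. With $\pi_{H+1}=0$, this gives

$$v(S)=\int_0^\infty|\{i\in S:v_i\ge x\}|\,dx\ \ge\ (1-\delta)\sum_ha_h(\pi_h-\pi_{h+1})=(1-\delta)\sum_hn_h\pi_h. \qquad ∎$$

**Theorem 12** *For every $U\subseteq N$, we have $(1-9\delta)\,\mathrm{OPT}(U)\le\Phi(U)\le\mathrm{OPT}(U)/(1-\delta)$.*

**Proof.** If $U$ supports a plan, then it contains a minimal set supporting it. So the upper bound follows from Lemma 11.

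For the lower bound, assume $\mathrm{OPT}(U)>0$. Apply Theorem 9 to an optimal subset of $U$, obtaining $X$. Let $w_1\ge w_2\ge\cdots$ be the values of $X$, with $w_k=0$ for $k>|X|$. Choose the integer $b$ with $Kn\le w_1/2^b<2Kn$, and define

$$\theta=\theta^X,\qquad \pi_h=2^b\lfloor w_{a_h}/2^b\rfloor_K .$$

This is a plan. If $\pi_h>0$, then at least $a_h$ items of $X$ have value at least $\pi_h$, and at most $a_{g-1}$ items of $X$ are larger than $\theta_g$. Hence $X$ supports the plan, and so does $U$.

For $x>0$, let $k(x)$ be the number of items of $X$ with value at least $x$. The groups with $w_{a_h}\ge x$ are those with $a_h\le k(x)$, and their total cardinality is $\lfloor k(x)\rfloor_K$. By (1),

$$\sum_hn_hw_{a_h}=\int_0^\infty\lfloor k(x)\rfloor_K\,dx\ge(1-\delta)v(X).$$

Also by (1), $\pi_h\ge(1-\delta)w_{a_h}-2^b$. The groups with $w_{a_h}>0$ have total cardinality at most $n$, and $n2^b\le\delta w_1\le\delta v(X)$. Summing over these groups, the score is at least

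$$\big((1-\delta)^2-\delta\big)v(X)\ge(1-3\delta)(1-6\delta)\,\mathrm{OPT}(U)\ge(1-9\delta)\,\mathrm{OPT}(U). \qquad ∎$$

## 4 A dynamic program for computing the best plan

We now compute $\Phi(U)$ exactly for a given $U\subseteq N$. There are infinitely many plans, so we first restrict the scales and the slot sizes. These restrictions depend on the bids, but they do not change the optimum. Let $v^*(U)$ be the largest value of an agent of $U$ with size at most $C_1$, or zero if there is no such agent.

**Lemma 13** *If $v^*(U)=0$, then $\Phi(U)=0$. Otherwise $U$ supports a plan of score $\Phi(U)$, and every scale $b$ of such a plan satisfies*

$$\frac{v^*(U)}{8Kn^2}\le2^b\le2n\,v^*(U). \tag{5}$$

**Proof.** We have $v^*(U)\le\mathrm{OPT}(U)\le n\,v^*(U)$. Theorem 12 gives the first statement, and in the remaining case it gives $v^*(U)/2<\Phi(U)\le2n\,v^*(U)$. A positive score of a plan with scale $b$ is a multiple of $2^b$, and it is at most $a_H\cdot2Kn\cdot2^b\le4Kn^22^b$. So every supported plan of score at least $v^*(U)/2$ satisfies (5). These plans have finitely many different scores, and therefore the supremum is attained. ∎

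We try all $O(\log(Kn))$ integers $b$ satisfying (5). Fix one of them. For every $p\in2^bQ$ and all groups $g\le h$, take the $(a_h-a_{g-1})$-th smallest size among the agents of $U$ with value at least $p$, if there are that many such agents. Let $\Theta$ consist of these sizes and zero.

**Lemma 14** *If $U$ supports a plan $(\theta,\pi)$ of scale $b$, then it supports a plan $(\theta',\pi)$ with all $\theta'_h\in\Theta$. Each of the sets $\Theta$, $Q$ and $Z$ has $(K\log n)^{O(1)}$ elements.*

**Proof.** Let $\theta'_g$ be the largest element of $\Theta$ not exceeding $\theta_g$. Then $\theta'$ is a size vector, and it is structured by Observation 6. Each condition in (4) states that $\theta_g$ is at least a particular element of $\Theta$, so it still holds for $\theta'_g$.

For the cardinalities, we have $|Q|=O(K\log n)$, $|\Theta|\le1+|Q|H^2$, and $|Z|=O(\beta\log n)$, where $\beta=O(K\log(Kn))$. ∎

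We define a directed graph with layers $0,1,\ldots,T+1$. A vertex of layer $t$ assigns to every group $h\in L_t$ a tuple

$$(\theta_h,\pi_h,z_h,z'_h)\in\Theta\times2^bQ\times Z\times Z .$$

Layers $0$ and $T+1$ have one vertex each, the source and the sink. There is an edge from a vertex of layer $t-1$ to a vertex of layer $t$ if the following hold.

1. Both $\theta$ and $\pi$ are non-increasing on $L_{t-1}\cup L_t$.
2. Property (S1) holds for block $t$.
3. Condition (4) holds for all active pairs $(g,h)$ with $h\in L_t$.

These conditions depend only on the two endpoints of the edge. So do $E_t$, $P_t$, and the *weight* of the edge, which we define as the integer $2^{-b}\sum_{h\in L_t}n_h\pi_h$.

A path from the source determines the numbers $R_t$ through $R_0=0$ and

$$R_t=R_{t-1}+\sum_{j=m_{t-1}+1}^{m_t}C_j-E_t-P_t. \tag{6}$$

Call the path *valid* if $P_t\le R_{t-1}$ at every layer $t\le T$ which it enters. By Definitions 5 and 10, the valid paths from the source to the sink describe exactly the plans of scale $b$ with sizes in $\Theta$ which $U$ supports, together with numbers $z_h,z'_h$ witnessing Definition 5. The score of the plan is $2^b$ times the weight of the path.

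**Theorem 15** *For every $U\subseteq N$, one can compute $\Phi(U)$, a plan of this score supported by $U$, and a packing of its slots, in time $2^{O(K\log^2K)}\cdot|I|^{O(1)}$.*

**Proof.** If $v^*(U)=0$, return the zero plan. Otherwise consider the graph of each scale satisfying (5). For every vertex and every integer $\sigma\in[0,4Kn^2]$, we store the largest value of $R_t$ among the valid paths of weight $\sigma$ from the source to this vertex, if there are any, together with such a path.

The beginning of a path affects the validity of its continuations only through its last vertex and $R_t$. By (6), a larger $R_t$ permits every continuation that a smaller one permits. Hence the labels of a layer are obtained by extending the stored paths of the previous layer along all edges which keep them valid. By Lemmas 13 and 14, the largest score reached at the sink, over all scales, is $\Phi(U)$. The proof of Lemma 7 constructs the packing.

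By Lemma 14, a layer has $(K\log n)^{O(d)}$ vertices. By Lemma 4, an edge can be tested in time $(K\log n)^{O(d)}\cdot|I|^{O(1)}$. All numbers have length polynomial in $|I|$ and $\log K$, so a bound of the same form holds for the whole computation. For every positive integer $D$ we have $(\ln n)^D\le D!\cdot n$, by the power series of the exponential function. Taking $D=O(d)$ and using $d=O(K\log K)$, we get $(K\log n)^{O(d)}\le2^{O(K\log^2K)}\cdot n$. ∎

## 5 Monotonicity proof

The allocation algorithm starts with $S=N$. For $i=n,n-1,\ldots,1$, it removes $i$ from $S$ if $\Phi(S\setminus\{i\})=\Phi(N)$. The agents of the final set $S$ are the winners. The algorithm then computes a best plan supported by $S$, packs its slots, and places the $k$-th largest winner in the $k$-th largest slot.

Define the *key* of a set $U\subseteq N$ to be the pair $\big(\Phi(U),-\sum_{i\in U}2^i\big)$. Keys are compared lexicographically. Different sets have different keys.

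**Lemma 16** *The set $S$ of winners has the largest key among all subsets of $N$.*

**Proof.** We have $\Phi(S)=\Phi(N)$, which is the maximum of $\Phi$. Let $U\ne S$ satisfy $\Phi(U)=\Phi(N)$, and let $i$ be the largest agent belonging to exactly one of the two sets. Suppose $i\in S$. When $i$ was examined, the current set contained all agents smaller than $i$, and it agreed with $U$ on all agents larger than $i$. So it still contained $U$ after the removal of $i$, and $i$ would have been removed. Hence $i\in U\setminus S$, which gives $\sum_{j\in U}2^j>\sum_{j\in S}2^j$. ∎

**Theorem 17** *The algorithm is a deterministic monotone $(1+\varepsilon)$-approximation for the multiple knapsack problem with private sizes and values. It runs in time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\cdot|I|^{O(1)}$.*

**Proof.** The algorithm applies Theorem 15 at most $n+2$ times, which gives the running time.

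The final plan has score $\Phi(N)$. By Lemma 16, no proper subset of $S$ supports it. By Lemma 11, the winners fit into its slots. By Lemma 11 and Theorem 12,

$$v(S)\ge(1-\delta)\Phi(N)\ge(1-10\delta)\,\mathrm{OPT}(N)\ge\frac{\mathrm{OPT}(N)}{1+\varepsilon}.$$

Suppose now that a winner $i\in S$ improves its bid. The plans and their scores do not change. For a set $U$ not containing $i$, no number $\nu_U(g,h)$ changes, so the key of $U$ stays the same. No number $\nu_S(g,h)$ decreases, so $S$ supports every plan that it supported before, and its key does not decrease. Thus the key of $S$ still exceeds the key of every set not containing $i$. By Lemma 16, the new set of winners contains $i$. ∎

## 6 Computing the payments

We use the critical value payments of [19, 3]. Fix the bids of all agents except $i$. Let $\kappa_i(s)$ be the infimum of the values $v$ such that $i$ wins with the bid $(s,v)$, and let $\kappa_i(s)=\infty$ if there is no such value. A winner who reported the size $s$ pays $\kappa_i(s)$. Losers pay nothing.

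**Claim 18** *The payment of a winner can be computed exactly with $K\cdot|I|^{O(1)}$ runs of the allocation algorithm.*

**Proof.** Let $i$ win with the bid $(s_i,v_i)$, so that $s_i\le C_1$. Let $\bar v=v^*(N\setminus\{i\})$. If $\bar v=0$, then every feasible set of positive value contains $i$. By the approximation guarantee, $i$ wins with every positive value, and its payment is zero.

Assume $\bar v>0$. By minimality, every winner is counted in (4) for some active pair $(g,h)$ of the final plan. So its value is at least $\pi_h\ge2^b$, where $b$ is a scale of that plan. By Lemma 13 applied to $N$, we have $2^b\ge\bar v/(8Kn^2)$, whatever $i$ bids. Hence $i$ never wins with a value below $\bar v/(8Kn^2)$.

Let $\Gamma$ be the set of numbers $c\cdot2^e$ with integers $K\le c<2K$ and $e\in\mathbb Z$. Every positive nominal value $\pi_h$ of every plan lies in $\Gamma$. The function $\Phi$ depends on the value of $i$ only through comparisons with these numbers. So rounding a positive value down to $\Gamma$ does not change the winners.

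It follows that $\kappa_i(s_i)$ is the smallest winning value in $\Gamma\cap[\bar v/(8Kn^2),\,v_i]$. The set $\Gamma$ has $K$ points in each interval $[2^e,2^{e+1})$, so we can try all candidates. ∎

**Theorem 19** *For every $\varepsilon>0$ there is a deterministic truthful $(1+\varepsilon)$-approximation mechanism for the multiple knapsack problem among single-minded agents, with running time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\cdot|I|^{O(1)}$. Payments are nonnegative, and truthful agents have nonnegative utility.*

**Proof.** The ratio and the running time follow from Theorem 17 and Claim 18. We include the standard argument for truthfulness. By monotonicity, $\kappa_i$ is non-decreasing, and $i$ wins with the bid $(s,v)$ whenever $v>\kappa_i(s)$. Thus an agent with true pair $(s_i,v_i)$ obtains utility $\max\{0,v_i-\kappa_i(s_i)\}$ by reporting it.

A losing bid gives utility zero. A winning bid with size $s<s_i$ gives no gain and has a nonnegative payment. A winning bid with size $s\ge s_i$ gives utility $v_i-\kappa_i(s)\le v_i-\kappa_i(s_i)$. ∎

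## 7 Multi-minded agents

A *multi-minded* agent has a private list of pairs, each consisting of a positive size and a value. It receives one piece of space inside one knapsack. Its value for a piece of size $x$ is the largest value in its list whose size is at most $x$, or zero if there is none. Let $M$ be the total length of the reported lists. Monotonicity of the set of winners no longer suffices for truthfulness. We therefore optimize the reported welfare itself over a fixed range, following [21, 7].

**Theorem 20** *There is a deterministic truthful QPTAS for the multiple knapsack problem among multi-minded agents. Its running time is $(M+1)^{O(\varepsilon^{-1}\log n)}\cdot2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\cdot|I|^{O(1)}$.*

**Proof.** Let the range consist of all allocations obtained by choosing a structured size vector and giving the agents distinct slots of it, possibly of size zero. The range is independent of the bids, and its members are feasible by Lemma 7. An optimal allocation can be described by at most one pair from each list, and these pairs form a feasible set of items. By Theorem 9, the range contains an allocation with at least $1-6\delta$ times the optimal welfare.

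Round each component of a structured vector down to a reported size or to zero. The vector stays structured by Observation 6, and no reported value for a slot changes. So it suffices to examine $(M+1)^H$ vectors. We test whether each one is structured by the dynamic program of Section 4, with $\theta$ fixed and $\pi=0$. If it is, we compute a maximum weight matching of agents to slots. This finds an allocation of maximum reported welfare in the range, within the stated time.

Agent $i$ pays the maximum reported welfare of the other agents over the range, minus their reported welfare in the chosen allocation. This is computed in the same way. Up to a term independent of its bid, the utility of $i$ is its true value plus the reported welfare of the others. A truthful bid makes the mechanism maximize this quantity over the range. ∎

We do not know whether multi-minded agents admit a deterministic truthful PTAS.

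## A Omitted proofs

### A.1 Proof of Claim 1

A group $h$ of level $t$ satisfies $\delta n_h<m_t$, so $a_h\le2Kn_h<2K^2m_t$ by (2). Hence $4Ka_h<8K^3m_t\le m_{t+1}$. If $g$ has level $\tau\le t-2$, the same bound gives

$$a_g<2K^2m_\tau\le m_{\tau+1}\le m_{t-1}\le\delta n_h\le\delta a_h .$$

### A.2 Proof of Claim 2

Represent the containers by consecutive intervals on a line, starting at zero, with lengths equal to their capacities. Represent the items in the same way, again starting at zero. Discard every item whose interior contains a boundary point between two containers. There are at most $k-1$ such points, and each lies in the interior of at most one item. Every remaining item lies within the interval of one container, and we pack it there.
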